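\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linktocpage=true]{hyperref}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{conventions}[proposition]{Conventions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PS}{\mathrm{P}\Sigma}
\newcommand{\defeq}{:=}
\newcommand{\freeprod}{\mathop{\mbox{\Large$\ast$}}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\title[Branched covers and the RFRS property]{Linking numbers in branched covers and the RFRS property for generalized braid groups}
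\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that the McCool group of basis-conjugating automorphisms of a free group is residually finite rationally $p$ for every prime $p$.
  The same follows for pure braid groups and for the groups of fiber-type arrangements.
  A version for free products with torsion shows that the braid groups of irreducible complex reflection groups are virtually RFRS, with at most eleven exceptions.
  In particular this holds for the Artin groups of type $D_n$, and we also obtain it in type $\widetilde B_n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Gamma$ be a finitely generated group.
Following Agol \cite{AgolRFRS}, we call $\Gamma$ \emph{residually finite rationally solvable}, or \emph{RFRS}, if it has a chain of finite-index normal subgroups
\[
  \Gamma = K_0 \supseteq K_1 \supseteq \cdots, \qquad \bigcap_j K_j = 1,
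\]
in which $K_{j+1}$ contains the kernel of $K_j \to H_1(K_j;\Q)$.
If the quotients $K_j/K_{j+1}$ can be taken to be elementary abelian $p$-groups, then $\Gamma$ is \emph{RFR$p$} \cite{KoberdaSuciu}.
Both properties pass to finitely generated subgroups and to finite products.
RFRS is the hypothesis of the virtual fibering theorems of Agol \cite{AgolRFRS} and Kielak \cite{Kielak}.

The usual way to show that a group is virtually RFRS is to embed a finite-index subgroup in a right-angled Artin group.
Agol \cite{AgolICM} asked whether braid groups are virtually RFRS.
In this paper we answer this question for two standard generalizations of the braid groups, the loop braid groups and the infinite series of complex braid groups.
The argument is elementary and uses no cube complexes.

\subsection{Automorphisms of free products}
Let $G = G_1 * \cdots * G_n$.
A tuple $w = (w_1, \dots, w_n) \in G^n$ defines an endomorphism $\phi_w$ of $G$, which conjugates $G_k$ by $w_k$.
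The tuples for which $\phi_w$ is bijective form a group $\W(G)$.
It has a finite-index subgroup $\W^\circ(G)$, consisting of the tuples whose entries project trivially to every finite factor (\S\ref{subsec:framed}).

\begin{bigtheorem}
  \label{thm:main}
  Suppose that each $G_k$ is a finitely generated RFRS group or a finite solvable group.
  Then every finitely generated subgroup of $\W^\circ(G)$ is RFRS.

  If each $G_k$ is a finitely generated RFR$p$ group or a finite $p$-group, then every finitely generated subgroup of $\W^\circ(G)$ is RFR$p$.
\end{bigtheorem}

\subsection{Loop braids and ordinary braids}
The \emph{McCool group} $\PS_n$ consists of the automorphisms of the free group $F_n$ that send each basis element to a conjugate of itself \cite{McCool}.
It is also the pure loop braid group \cite{Damiani}.
For this group there is no need to pass to a finite-index subgroup.

\begin{bigtheorem}
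  \label{thm:mccool}
  The following groups are RFR$p$ for every prime $p$:
  \begin{enumerate}
    \item the McCool groups $\PS_n$,
    \item the pure braid groups $P_n$, and
    \item the fundamental groups of complements of fiber-type hyperplane arrangements.
  \end{enumerate}
\end{bigtheorem}

\subsection{Complex braid groups}
The \emph{braid group} of a finite complex reflection group is the fundamental group of its space of regular orbits \cite{BMR}.
The irreducible reflection groups form an infinite series $G(de,e,n)$, together with $34$ exceptional groups $G_4, \dots, G_{37}$.
The finite factors in Theorem~\ref{thm:main} are what allow us to treat $G(e,e,n)$, which for $e = 2$ is the Weyl group of type $D_n$.

\begin{bigtheorem}
  \label{thm:complex}
  \begin{enumerate}
    \item The braid group of an irreducible complex reflection group is virtually RFRS, except possibly for
      \[
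        G_{24},\ G_{27},\ G_{28},\ G_{29},\ G_{30},\ G_{31},\ G_{33},\ G_{34},\ G_{35},\ G_{36},\ G_{37}.
      \]
    \item The Artin groups of types $A_n$, $B_n$, $D_n$, $I_2(m)$, $H_3$, $\widetilde A_n$, $\widetilde B_n$ and $\widetilde C_n$ are virtually RFRS.
  \end{enumerate}
\end{bigtheorem}

\subsection{Linking numbers in covers}
The idea of the proof is easiest to see for a pure braid.
Linking numbers are homomorphisms $P_n \to \Z$.
Suppose every strand links a chosen strand a multiple of $p$ times.
Then the braid lifts to a pure braid in the $p$-fold cover branched along that strand.
The cover of the disc is again a disc, so the lift has linking numbers of its own and we can repeat the construction.
A nontrivial braid cannot lift forever, because a well-chosen cover shortens one of its longitudes.

When a factor is finite, the corresponding linking numbers take values in a finite group, so they are not rational homology classes.
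We get around this by showing that the linking numbers of a cover are controlled by homomorphisms to \emph{free} groups defined one level below (Proposition~\ref{prop:open}).

\subsection{Earlier work}
Agol \cite{AgolRFRS} proved that right-angled Artin groups are virtually RFRS, using a tower of double covers.
Koberda and Suciu \cite{KoberdaSuciu} introduced RFR$p$ groups and studied the property for right-angled Artin groups, graph manifolds and boundary manifolds of plane curves.
We recall an announcement that $P_n$ is RFRS, which we attribute from memory to X.~Wu and S.~Ye and have not been able to consult.
We claim no priority for that statement or for its consequences for subgroups of braid groups, and we do not use it.

Towers of genus-zero cyclic covers are an old device.
Anderson and Ihara \cite{AndersonIhara} used them to study the Galois action on pro-$\ell$ fundamental groups of punctured spheres, and Definition~\ref{def:cover} is an algebraic form of their covers.
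Iterated branched covers of links appear in the covering link calculus of Cha and Kim \cite{ChaKim}.

\subsection{Future directions}
Our method does not reach the eleven groups listed in Theorem~\ref{thm:complex}, which include the Artin groups of types $F_4$, $H_4$, $E_6$, $E_7$ and $E_8$.
It does not reach type $\widetilde D_n$ either, because the relevant orbifold has two cone points.

\begin{question}
  Are these groups virtually RFRS?
  Is the mapping class group of a torus with at least four punctures?
\end{question}

\begin{question}
  Can the solvability hypothesis in Theorem~\ref{thm:main} be dropped, after passing to a smaller finite-index subgroup?
\end{question}

\subsection{Overview of the paper}
\begin{description}
  \item[Section 2] We restate RFRS and RFR$p$ in terms of a canonical series.
  \item[Section 3] We define $\W(G)$ and lift its elements to branched covers.
  \item[Section 4] We prove Theorem~\ref{thm:main}.
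  \item[Section 5] We deduce Theorems~\ref{thm:mccool} and~\ref{thm:complex} and record some consequences.
\end{description}

\section{The rational series}
The two halves of Theorem~\ref{thm:main} have the same proof, so we treat them together.

\begin{conventions}
  In the \emph{RFRS case} set $m_i = (i+2)!$ for $i \ge 0$.
  In the \emph{RFR$p$ case} set $m_i = p$.
  In both cases $m_i$ divides $m_{i+1}$.
\end{conventions}

\begin{definition}
  For a finitely generated group $\Gamma$, set $\Gamma^{[0]} \defeq \Gamma$ and
  \[
    \Gamma^{[i+1]} \defeq \{ \gamma \in \Gamma^{[i]} : f(\gamma) \in m_i\Z \text{ for every homomorphism } f : \Gamma^{[i]} \to \Z \}.
  \]
  These subgroups are characteristic and have finite index.
  A subgroup of $\Gamma$ is \emph{open} if it contains some $\Gamma^{[i]}$.
  We write $\Gamma^{[\infty]} \defeq \bigcap_i \Gamma^{[i]}$.
\end{definition}

A finite intersection of open subgroups is open, and so is any subgroup containing an open one.

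\begin{lemma}
  \label{lem:functorial}
  Let $K$ be open in $\Gamma$, and let $f : K \to \Lambda$ be a homomorphism to a finitely generated group.
  Then the preimage of an open subgroup of $\Lambda$ is open in $\Gamma$, and $f(\Gamma^{[\infty]}) \subseteq \Lambda^{[\infty]}$.
\end{lemma}
\begin{proof}
  Choose $j$ with $\Gamma^{[j]} \subseteq K$.
  Both claims follow once we know that $f(\Gamma^{[j+i]}) \subseteq \Lambda^{[i]}$ for all $i$.
  This is clear for $i = 0$.
  If it holds for $i$, then any homomorphism $h : \Lambda^{[i]} \to \Z$ gives a homomorphism $hf : \Gamma^{[j+i]} \to \Z$.
  The latter sends $\Gamma^{[j+i+1]}$ into $m_{j+i}\Z \subseteq m_i\Z$, which is the statement for $i+1$.
\end{proof}

In particular, an open subgroup of an open subgroup is open.

\begin{lemma}
  \label{lem:criterion}
  \begin{enumerate}
    \item A finitely generated group $\Gamma$ is RFRS (respectively RFR$p$) if and only if $\Gamma^{[\infty]} = 1$.
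    \item Let $F$ be a free group of finite rank, and let $F_1$ be a normal subgroup such that $F/F_1$ is a finite solvable group (respectively a finite $p$-group).
      Then $F_1$ is open in $F$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We first make an observation.
  Suppose a homomorphism from a finitely generated group $K$ to a finite abelian group $A$ factors through some $\Z^r$, and that the exponent of $A$ divides $m_i$.
  Each coordinate $K \to \Z$ restricts to $K^{[i]}$, so it sends $K^{[i+1]}$ into $m_i\Z$.
  Hence the kernel of $K \to A$ is open in $K$.

  (1) If $\Gamma^{[\infty]} = 1$, the subgroups $\Gamma^{[i]}$ form a chain of the required kind.
  Conversely, given such a chain, the observation shows that $K_{j+1}$ is open in $K_j$.
  So every $K_j$ is open in $\Gamma$ and contains $\Gamma^{[\infty]}$.

  (2) There is a subnormal series from $F$ down to $F_1$ whose quotients are cyclic of prime order (respectively of order $p$).
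  Each term is free, so its map to the cyclic quotient lifts to $\Z$.
  By the observation each term is open in the previous one.
\end{proof}

\begin{definition}
  In the RFRS case, a group is \emph{admissible} if it is finitely generated and RFRS, or finite and solvable.
  In the RFR$p$ case, it is admissible if it is finitely generated and RFR$p$, or a finite $p$-group.

  A \emph{level subgroup} of an admissible group $A$ is one of the groups $A^{[i]}$ if $A$ is infinite, and is the trivial subgroup if $A$ is finite.
\end{definition}

Level subgroups are admissible, normal and of finite index.
By Lemma~\ref{lem:criterion}, every finite subset of $A$ injects into $A/N$ for some level subgroup $N$.

\section{Framed automorphisms and branched covers}
Throughout, $G = G_1 * \cdots * G_n$ is a group with a chosen decomposition as a free product.
We allow trivial factors.
Write $r_l : G \to G_l$ for the retraction that kills the other factors.
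The \emph{syllable length} $|g|$ is the least number of elements of $\bigcup_k G_k$ whose product is $g$.

\subsection{The group \texorpdfstring{$\W(G)$}{W(G)}}
\label{subsec:framed}

\begin{definition}
  For $w = (w_1, \dots, w_n) \in G^n$, define an endomorphism $\phi_w$ of $G$ by
  \[
    \phi_w(g) = w_k g w_k^{-1}, \qquad g \in G_k.
  \]
  The group $\W(G)$ of \emph{framed automorphisms} is the set of $w$ for which $\phi_w$ is bijective, with the product
  \begin{equation}
    \label{eq:product}
    (vw)_k \defeq \phi_v(w_k)\, v_k.
  \end{equation}
  It is convenient to set $w_0 \defeq 1$, so that \eqref{eq:product} also holds for $k = 0$.
\end{definition}

We have $\phi_{vw} = \phi_v \phi_w$, and both $((uv)w)_k$ and $(u(vw))_k$ equal $\phi_u\phi_v(w_k)\,\phi_u(v_k)\,u_k$.
The identity is $(1, \dots, 1)$, and the inverse of $w$ has entries $\phi_w^{-1}(w_k)^{-1}$.
So $\W(G)$ is a group.

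The next lemma supplies all the homomorphisms we need.

\begin{lemma}
  \label{lem:linking}
  Let $\pi : G \to L$ be a homomorphism, let $K \subseteq \W(G)$ be a subgroup, and fix an index $l$.
  Suppose that
  \begin{equation}
    \label{eq:inner}
    \pi(\phi_w(g)) = \pi(w_l)\, \pi(g)\, \pi(w_l)^{-1} \quad \text{for all } w \in K,\ g \in G.
  \end{equation}
  Then the maps
  \[
    \theta_k : K \to L, \qquad \theta_k(w) \defeq \pi(w_k)^{-1} \pi(w_l), \qquad 0 \le k \le n,
  \]
  are homomorphisms.
  For any subgroup $U \subseteq L$, all the $\theta_k(w)$ lie in $U$ if and only if all the $\pi(w_k)$ do.
\end{lemma}
\begin{proof}
  Write a bar for $\pi$.
  By \eqref{eq:product} and \eqref{eq:inner},
  \[
    \overline{(vw)_k} = \bar v_l\, \bar w_k\, \bar v_l^{-1}\, \bar v_k,
    \qquad \text{and in particular} \qquad
    \overline{(vw)_l} = \bar v_l\, \bar w_l.
  \]
  Therefore $\theta_k(vw) = \bar v_k^{-1} \bar v_l\, \bar w_k^{-1} \bar w_l = \theta_k(v)\theta_k(w)$.
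  The last claim holds because $\pi(w_k) = \theta_0(w)\theta_k(w)^{-1}$.
\end{proof}

Condition \eqref{eq:inner} holds for $\pi = r_l$ and $K = \W(G)$, as one checks on each factor.
We call the resulting homomorphisms $\W(G) \to G_l$ the \emph{linking maps} at $G_l$.

\begin{definition}
  $\W^\circ(G)$ is the set of $w \in \W(G)$ such that $r_l(w_k) = 1$ for every $k$ and every $l$ with $G_l$ finite.
  It is the common kernel of the linking maps at the finite factors, so it is a subgroup of finite index.
\end{definition}

\begin{example}
  \label{ex:symmetric}
  Suppose the $G_k$ are nontrivial and abelian.
  Let $\PS(G)$ be the group of automorphisms of $G$ whose restriction to each factor is a conjugation.
  The centralizer of $G_k$ in $G$ is $G_k$.
  Hence each element of $\PS(G)$ is $\phi_w$ for exactly one $w$ with $r_k(w_k) = 1$ for all $k$.
  These tuples form the common kernel of $n$ linking maps, so we get an embedding
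  \[
    \PS(G) \hookrightarrow \W(G).
  \]
  When all the factors are infinite cyclic, this embeds $\PS_n$ in $\W(G) = \W^\circ(G)$.
\end{example}

\subsection{Branched covers}

\begin{definition}
  \label{def:cover}
  Fix an index $l$, a finite-index normal subgroup $N$ of $G_l$, and a set $T \subseteq G_l$ of coset representatives for $N$ with $1 \in T$.
  The associated \emph{branched cover} of $G$ is the subgroup $\widetilde G \defeq r_l^{-1}(N)$, with the decomposition
  \begin{equation}
    \label{eq:cover}
    \widetilde G = N * \freeprod_{k \ne l,\ t \in T} t G_k t^{-1}.
  \end{equation}
\end{definition}

To see \eqref{eq:cover}, realize $G$ as the fundamental group of a wedge of complexes $X_k$ with $\pi_1(X_k) = G_k$.
The cover corresponding to $\widetilde G$ consists of the connected cover of $X_l$ with fundamental group $N$, together with a copy of each other $X_k$ attached at each lift of the basepoint.

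\begin{lemma}
  \label{lem:lift}
  Let $\W_N$ be the subgroup of those $w \in \W(G)$ with $r_l(w_k) \in N$ for all $k$.
  There is a homomorphism $\W_N \to \W(\widetilde G)$, $w \mapsto \tilde w$, whose entries at the factors $N$ and $tG_kt^{-1}$ are
  \begin{equation}
    \label{eq:lift}
    \tilde w_N = w_l, \qquad \tilde w_{k,t} = \phi_w(t)\, w_k\, t^{-1}.
  \end{equation}
  Every entry of $w$ is also an entry of $\tilde w$.
\end{lemma}
\begin{proof}
  The set $\W_N$ is a subgroup by Lemma~\ref{lem:linking}.
  Let $w \in \W_N$ and put $a = r_l(w_l) \in N$.
  Then $r_l(\tilde w_{k,t}) = a t a^{-1} r_l(w_k) t^{-1}$ lies in $N$, so the entries \eqref{eq:lift} lie in $\widetilde G$.
  Since $r_l(\phi_w(g)) = a\, r_l(g)\, a^{-1}$, the automorphism $\phi_w$ maps $\widetilde G$ onto itself.
  It conjugates $N$ by $\tilde w_N$, and for $g \in G_k$ we have
  \[
    \phi_w(t g t^{-1}) = \tilde w_{k,t}\, (t g t^{-1})\, \tilde w_{k,t}^{-1}.
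  \]
  So $\phi_{\tilde w}$ is the restriction of $\phi_w$, and $\tilde w \in \W(\widetilde G)$.

  The map is multiplicative in the entry at $N$ by \eqref{eq:product}.
  For the other entries,
  \[
    (\widetilde{vw})_{k,t}
    = \phi_v(\phi_w(t))\, \phi_v(w_k)\, v_k\, t^{-1}
    = \phi_v(\tilde w_{k,t})\, \phi_v(t)\, v_k\, t^{-1}
    = \phi_{\tilde v}(\tilde w_{k,t})\, \tilde v_{k,t}.
  \]
  Finally $\tilde w_N = w_l$, and $\tilde w_{k,1} = w_k$ for $k \ne l$.
\end{proof}

\begin{example}
  Let $G = \langle x_1 \rangle * \langle x_2 \rangle * \langle x_3 \rangle$ be free and let $w = (1, 1, x_1 x_2 x_1^{-1} x_2^{-1})$.
  All the linking maps vanish on $w$.
  Take $N = \langle x_1^2 \rangle$ and $T = \{1, x_1\}$.
  In $\widetilde G$ the third entry is the product of $x_1 x_2 x_1^{-1}$ and $x_2^{-1}$, which lie in different factors.
  So some linking map is nonzero on $\tilde w$.
\end{example}

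\section{Framed automorphism groups are RFRS}
From now on the factors of $G$ are admissible.
If $N$ is a level subgroup of $G_l$, then the factors of $\widetilde G$ are admissible as well.

\subsection{Lifting is an open condition}
We need a standard fact about free products of two groups.

\begin{lemma}
  \label{lem:two-factors}
  Let $L = A * B$ and $u \in L$.
  If $A$ and $uBu^{-1}$ generate $L$, then $u \in AB$.
\end{lemma}
\begin{proof}
  We may assume that $A$ and $B$ are nontrivial.
  Suppose $u \notin AB$.
  After changing $u$ within $AuB$, its reduced form begins with a syllable in $B$ and ends with a syllable in $A$.
  For $1 \ne b \in B$, the word $ubu^{-1}$ is then reduced, has length at least $5$, and begins and ends in $B$.
  No cancellation occurs in an alternating product of such words and nontrivial elements of $A$.
  So the subgroup they generate contains no nontrivial element of $B$, a contradiction.
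\end{proof}

\begin{proposition}
  \label{prop:open}
  Let $\Gamma$ be a finitely generated subgroup of $\W^\circ(G)$.
  Let $\widetilde G$ be a branched cover associated to a level subgroup $N$ of $G_l$.
  Then
  \[
    \Gamma_N \defeq \{ w \in \Gamma \cap \W_N : \tilde w \in \W^\circ(\widetilde G) \}
  \]
  is open in $\Gamma$.
\end{proposition}
\begin{proof}
  Put $K \defeq \Gamma \cap \W_N$.
  If $G_l$ is finite then $K = \Gamma$.
  Otherwise $N$ is open in $G_l$, and $K$ is the intersection of the preimages of $N$ under the linking maps at $G_l$.
  In both cases $K$ is open in $\Gamma$.

  The factor $N$ of $\widetilde G$ is infinite or trivial.
  So the nontrivial finite factors of $\widetilde G$ are among the groups $sG_ms^{-1}$, where $s \in T$, $m \ne l$ and $G_m$ is finite.
  Fix such an $m$.
  It suffices to find an open subgroup of $K$ on which every entry of $\tilde w$ retracts trivially to every $sG_ms^{-1}$.

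  Set $Q \defeq G_l/N$ and $L \defeq Q * G_m$.
  Let $\pi : G \to L$ be the quotient map that kills $N$ and the factors other than $G_l$ and $G_m$.
  The subgroup
  \[
    F \defeq \ker(L \to Q \times G_m)
  \]
  has finite index in $L$ and meets every conjugate of a factor trivially, so it is free of finite rank.
  For $w \in K$ every $\pi(w_k)$ lies in $F$.
  Indeed, its image in $Q$ is trivial because $w \in \W_N$, and its image in $G_m$ is trivial because $w \in \W^\circ(G)$.

  We claim that $\pi(w_m) = \pi(w_l)$ for $w \in K$.
  Since $\pi \phi_w$ is surjective, $L$ is generated by $\pi(w_l) Q \pi(w_l)^{-1}$ and $\pi(w_m) G_m \pi(w_m)^{-1}$.
  By Lemma~\ref{lem:two-factors}, the element $\pi(w_l)^{-1}\pi(w_m)$ lies in $Q G_m \cap F = \{1\}$, which proves the claim.
  It follows that \eqref{eq:inner} holds for $\pi$ and $K$.
  Lemma~\ref{lem:linking} now gives homomorphisms
  \[
    \theta_0, \dots, \theta_n : K \to F.
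  \]

  Next consider
  \[
    \widetilde L \defeq \ker(L \to Q) = \freeprod_{q \in Q} q G_m q^{-1},
    \qquad
    F_1 \defeq \ker\Bigl( \widetilde L \to \prod_{q \in Q} q G_m q^{-1} \Bigr).
  \]
  Conjugation by $Q$ permutes the factors of $\widetilde L$, so $F_1$ is normal in $L$.
  The group $F/(F \cap F_1)$ embeds in a product of copies of $G_m$.
  It is therefore finite and solvable, and it is a $p$-group in the RFR$p$ case.
  By Lemma~\ref{lem:criterion}, $F \cap F_1$ is open in $F$.
  By Lemma~\ref{lem:functorial}, the subgroup
  \[
    K_m \defeq \bigcap_{k=0}^n \theta_k^{-1}(F \cap F_1)
  \]
  is open in $\Gamma$.

  Let $w \in K_m$.
  By Lemma~\ref{lem:linking} all the $\pi(w_k)$ lie in $F_1$.
  Because $F_1$ is normal in $L$, it also contains
  \[
    \pi(\tilde w_{k,t}) = \pi(w_l) \cdot \pi(t) \bigl( \pi(w_l)^{-1} \pi(w_k) \bigr) \pi(t)^{-1}.
  \]
  Thus $\pi$ sends every entry of $\tilde w$ into $F_1$.
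  The restriction $\pi : \widetilde G \to \widetilde L$ maps each $sG_ms^{-1}$ isomorphically to the corresponding factor of $\widetilde L$ and kills the remaining factors in \eqref{eq:cover}.
  So every entry of $\tilde w$ retracts trivially to every $sG_ms^{-1}$, as required.
\end{proof}

\subsection{Shortening an entry}

\begin{lemma}
  \label{lem:shorten}
  Let $1 \ne g \in G$.
  There is a branched cover $\widetilde G$, associated to a level subgroup, such that either $g \notin \widetilde G$ or the syllable length of $g$ in $\widetilde G$ is less than $|g|$.
\end{lemma}
\begin{proof}
  Write $g = g_1 \cdots g_s$ with $s = |g|$ and each $g_j$ in a factor.
  Let $G_l$ be the factor containing $g_1$, and set
  \[
    t_j \defeq r_l(g_1 \cdots g_j), \qquad 0 \le j \le s.
  \]
  Choose a level subgroup $N$ of $G_l$ such that the set $\{t_0, \dots, t_s\}$ injects into $G_l/N$.
  Extend this set to a set $T$ of coset representatives; it contains $t_0 = 1$.

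  Suppose that $g \in \widetilde G$.
  Then $t_s \in N$, so $t_s = 1$.
  We have $t_j = t_{j-1} g_j$ when $g_j \in G_l$, and $t_j = t_{j-1}$ otherwise.
  Hence
  \[
    g = \prod_{j=1}^s t_{j-1}\, g_j\, t_j^{-1} = \prod_{j \,:\, g_j \notin G_l} t_j\, g_j\, t_j^{-1},
  \]
  with the products taken in increasing order of $j$.
  The last product has fewer than $s$ terms, and each lies in a factor of \eqref{eq:cover}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:criterion} we must show that $\Gamma^{[\infty]} = 1$ for every finitely generated $\Gamma \subseteq \W^\circ(G)$.
  Suppose this fails.
  Then there are a free product $G$ of admissible groups, a subgroup $\Gamma$ as above, an element $w \in \Gamma^{[\infty]}$, and a nontrivial entry $g$ of $w$.
  Among all such data, with any number of factors, choose one for which $|g|$ is smallest.

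  Let $\widetilde G$ be the cover given by Lemma~\ref{lem:shorten}.
  By Proposition~\ref{prop:open} the subgroup $\Gamma_N$ is open in $\Gamma$, so it is finitely generated and contains $w$.
  Let $\Lambda \subseteq \W^\circ(\widetilde G)$ be its image under the lifting homomorphism.
  Lemma~\ref{lem:functorial} gives $\tilde w \in \Lambda^{[\infty]}$.

  By Lemma~\ref{lem:lift}, $g$ is an entry of $\tilde w$, and in particular $g \in \widetilde G$.
  By the choice of the cover, its syllable length in $\widetilde G$ is less than $|g|$.
  The factors of $\widetilde G$ are admissible, so this contradicts minimality.
\end{proof}

\section{Generalized braid groups}

\subsection{Loop braids and arrangements}

\begin{proof}[Proof of Theorem~\ref{thm:mccool}]
  (1) The group $\Z$ is RFR$p$ for every $p$, and $\PS_n$ is finitely generated \cite{McCool}.
  Apply Example~\ref{ex:symmetric} and Theorem~\ref{thm:main}.

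  (2) Artin's action on the free group embeds $P_n$ in $\PS_n$.

  (3) The complement of a fiber-type arrangement is the top of a tower $M_r \to \cdots \to M_0 = \{\mathrm{pt}\}$ in which
  \[
    M_j = \{ (x, z) \in M_{j-1} \times \C : z \ne f_1(x), \dots, f_d(x) \}
  \]
  for affine functions $f_1, \dots, f_d$ taking distinct values at each point of $M_{j-1}$.
  As observed by Cohen \cite{Cohen}, this bundle is pulled back along $(f_1, \dots, f_d)$ from the bundle of ordered configuration spaces that forgets the last of $d+1$ points.
  The fundamental group of the fiber injects into $P_{d+1}$, so $\pi_1(M_j)$ embeds in $\pi_1(M_{j-1}) \times P_{d+1}$.
  By induction $\pi_1(M_r)$ embeds in a product of pure braid groups.
\end{proof}

\subsection{Braids around a cone point}
For $n \ge 2$ set
\[
  Y_n \defeq \{ u \in (\C^\times)^n : u_i \ne u_j \text{ for } i \ne j \}.
\]
Regarding the origin as an extra point identifies $\pi_1(Y_n)$ with $P_{n+1}$.
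Forgetting that point gives the Fadell--Neuwirth sequence
\begin{equation}
  \label{eq:FN}
  1 \to F_n \to \pi_1(Y_n) \to P_n \to 1.
\end{equation}
Here $F_n$ has a basis $x_1, \dots, x_n$ in which $x_i$ is a meridian of $\{u_i = 0\}$.
Every conjugate of $x_i$ in $\pi_1(Y_n)$ is already conjugate to $x_i$ in $F_n$.

\begin{definition}
  For $e_1, \dots, e_n \in \{2, 3, \dots, \infty\}$, set
  \[
    P(e_1, \dots, e_n) \defeq \pi_1(Y_n) / \ncl{x_i^{e_i} : e_i < \infty}.
  \]
\end{definition}

\begin{proposition}
  \label{prop:cone}
  The group $P(e_1, \dots, e_n)$ is virtually RFRS.
  If every finite $e_i$ is a power of $p$, it is virtually RFR$p$.
\end{proposition}
\begin{proof}
  Call the group $P$.
  The elements $x_i^{e_i}$ have the same normal closure in $F_n$ as in $\pi_1(Y_n)$.
  So \eqref{eq:FN} gives an exact sequence
  \[
    1 \to G \to P \to P_n \to 1,
  \]
  where $G$ is the free product of cyclic groups of orders $e_1, \dots, e_n$.
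  Conjugation defines a homomorphism $P \to \PS(G)$.
  It is injective on $G$, because $G$ has trivial center.
  Using Example~\ref{ex:symmetric}, we obtain an embedding
  \[
    P \hookrightarrow \W(G) \times P_n.
  \]
  The preimage of $\W^\circ(G) \times P_n$ has finite index in $P$, so it is finitely generated.
  The claims now follow from Theorems~\ref{thm:main} and~\ref{thm:mccool}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
  (1) The braid group contains $\pi_1(M)$ with finite index, where $M$ is the complement of the reflecting hyperplanes.
  In rank at most $2$, the group $\pi_1(M)$ is the product of $\Z$ and a free group, so it is RFRS.
  This covers $G_4, \dots, G_{22}$.
  For the symmetric groups, $\pi_1(M)$ is a pure braid group.

  For $G(de,e,n)$ with $d \ge 2$, the map $z \mapsto (z_1^{de}, \dots, z_n^{de})$ makes $M$ a finite cover of $Y_n$.
  So $\pi_1(M)$ is a subgroup of $P_{n+1}$.

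  For $G(e,e,n)$ with $e \ge 2$ we have
  \[
    M = \{ z \in \C^n : z_i^e \ne z_j^e \text{ for } i \ne j \}.
  \]
  Let $M^\times \subseteq M$ be the complement of the coordinate hyperplanes.
  Taking $e$th powers makes $M^\times$ a regular cover of $Y_n$ of degree $e^n$.
  The group $\pi_1(M)$ is the quotient of $\pi_1(M^\times)$ by the meridians of the coordinate hyperplanes.
  Inside $\pi_1(Y_n)$ these meridians are exactly the conjugates of the elements $x_i^e$.
  Hence $\pi_1(M)$ is a subgroup of index $e^n$ in $P(e, \dots, e)$, and Proposition~\ref{prop:cone} applies.

  Four groups remain.
  The braid groups of $G_{25}$, $G_{26}$ and $G_{32}$ are the Artin groups of types $A_3$, $B_3$ and $A_4$ \cite{OrlikSolomon}.
  The braid group of $G_{23}$ is the Artin group of type $H_3$, which embeds in the Artin group of type $D_6$ \cite{Crisp}.
  Types $A$, $B$ and $D$ belong to the infinite series, so these cases follow.

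  (2) The spherical types listed are covered by (1).
  For the affine types we use Allcock's theorem \cite{Allcock}.
  It embeds the Artin groups of types $\widetilde A_{n-1}$ and $\widetilde C_n$ in the $n$-strand braid groups of the plane with one and two punctures, respectively.
  These are subgroups of ordinary braid groups.

  The same theorem identifies the Artin group of type $\widetilde B_n$ with a subgroup of index $2$ in the $n$-strand orbifold braid group of the plane with one puncture and one cone point of order $2$.
  Put the cone point at $0$ and the puncture at $1$.
  The pure orbifold braid group is then
  \[
    \pi_1(Y_n') / \ncl{x_1^2, \dots, x_n^2},
    \qquad
    Y_n' \defeq \{ u \in Y_{n+1} : u_{n+1} = 1 \}.
  \]
  Scaling gives $Y_{n+1} \cong \C^\times \times Y_n'$, and the meridians $x_1, \dots, x_n$ come from the second factor.
  So the product of this group with $\Z$ is $P(2, \dots, 2, \infty)$, and Proposition~\ref{prop:cone} applies again.
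\end{proof}

\subsection{Consequences}
A group \emph{fibers algebraically} if it maps onto $\Z$ with finitely generated kernel.
Kielak \cite{Kielak} proved that an infinite, finitely generated, virtually RFRS group virtually fibers algebraically if and only if its first $L^2$-Betti number vanishes.
This gives the following.

\begin{corollary}
  Let $\Lambda$ be an infinite finitely generated subgroup of a group shown to be virtually RFRS in Theorem~\ref{thm:mccool} or Theorem~\ref{thm:complex}.
  Then $\Lambda$ virtually fibers algebraically if and only if $b_1^{(2)}(\Lambda) = 0$.
\end{corollary}

\begin{corollary}
  Let $\beta$ be a pure braid on $n \ge 2$ strands, and let $L$ be the union of its closure and its axis.
  Then $\pi_1(S^3 \setminus L)$ is RFR$p$ for every prime $p$.
\end{corollary}
\begin{proof}
  The group is $F_n \rtimes_\beta \Z$.
  Its conjugation action on $F_n$ and its projection to $\Z$ embed it in $\PS_n \times \Z$.
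\end{proof}

\begin{corollary}
  The mapping class groups of punctured spheres, of tori with at most three punctures, and of the closed surface of genus $2$ are virtually RFRS.
\end{corollary}
\begin{proof}
  For $n \ge 2$, the pure mapping class group of the sphere with $n+1$ punctures is a direct factor of $P_n$.
  In genus $2$, a torsion-free subgroup of finite index injects into the mapping class group of the six-punctured sphere, by the Birman--Hilden theorem.
  For a torus with at most one puncture the group is $\operatorname{SL}_2(\Z)$, which is virtually free.
  See \cite{FarbMargalit} for these facts.

  For tori with two and three punctures, the pure mapping class groups are the Artin groups of types $A_3$ and $D_4$ modulo their centers \cite{Soroko}.
  In each case the center is infinite cyclic and its generator has nonzero exponent sum.
  So the kernel of the exponent sum maps isomorphically to a finite-index subgroup of the quotient, and Theorem~\ref{thm:complex} applies.
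\end{proof}

\begin{remark}
  The last corollary does not extend to genus at least $3$.
  There a power of a Dehn twist is rationally null-homologous in every finite-index subgroup containing it \cite{Putman}, so no finite-index subgroup is RFRS.
\end{remark}

\end{document}
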